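# A short proof that a typical martingale diverges at a typical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda and Spurný proved that, in each of the standard spaces of martingales over a filtration of finite σ-algebras, a typical martingale diverges on a comeager set. They also proved that a typical martingale of $L^1$-norm at most one nevertheless tends to zero almost surely. We give a short proof of all five of their main theorems. It rests on changing a martingale on a single cell, chosen by the pigeonhole principle. We also answer their question whether the martingales tending to zero almost surely form a $G_\delta$ subset of the unit ball: they do.

## 1. Setting and statement

We use the setting of [KS]. Let $\mathcal D_1,\mathcal D_2,\dots$ be finite or countable measurable partitions of a probability space, each refining the previous one. Call the members of $\mathcal D_n$ the *cells of level $n$*. As in [KS], assume that **every cell has positive probability and is properly split at some later level**.

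Let $K\subset\prod_n\mathcal D_n$ be the space of decreasing sequences of cells, each $\mathcal D_n$ being discrete. The map sending a point to the sequence of cells containing it transfers the probability and all martingales to $K$, and we work on $K$ from now on. Thus:

- $K$ is completely metrizable and has no isolated points;
- the cells are clopen and form a countable base of $K$;
- $P$ is a Borel probability on $K$, positive on every cell. It may have atoms.

Put $\Sigma_n=\sigma(\mathcal D_n)$ and $\mathbb E_n=\mathbb E(\,\cdot\mid\Sigma_n)$. Each term $f_n$ of a martingale $f=(f_n)$ is constant on the cells of level $n$, so $f_n(x)$ is defined for every $x\in K$.

For $1\le p\le\infty$, let $M_p$ be the Banach space of martingales with $\|f\|_p=\sup_n\|f_n\|_p<\infty$. Let $M_1^u$ and $M_1^s$ be the closed subspaces of $M_1$ consisting, respectively, of the uniformly integrable martingales and of those tending to $0$ almost surely. These spaces carry the norm topology.

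Let $B_p$, called $M_{p,1}$ in [KS], be the closed unit ball of $M_p$ with the topology inherited from $\prod_nL^p(\Sigma_n)$. It is closed in this product, hence completely metrizable. Since conditional expectations are contractions, the sets
$$\{g\in B_p:\|g_m-f_m\|_p<\delta\},\qquad m\in\mathbb N,\ \delta>0,\tag{1}$$
form a neighbourhood base at $f$.

For $A\subset X\times K$ and $f\in X$, write $A_f=\{x:(f,x)\in A\}$.

**Theorem.**

**(a)** *Let $X$ be $M_1^u$, $M_1^s$, $M_p$ or $B_p$ with $1\le p<\infty$, and put $s=\infty$; or let $X=B_\infty$, and put $s=1$. Then*
$$G=\{(f,x)\in X\times K:\ \limsup f_n(x)=s,\ \ \liminf f_n(x)=-s\}$$
*is a dense $G_\delta$ in $X\times K$. For all $f$ in a dense $G_\delta$ subset of $X$, the set $G_f$ is a dense $G_\delta$ in $K$.*

**(b)** *The set $B_1\cap M_1^s$ is a dense $G_\delta$ in $B_1$. Hence every $f$ in a dense $G_\delta$ subset of $B_1$ tends to $0$ almost surely, while the points where $\limsup f_n(x)=\infty$ and $\liminf f_n(x)=-\infty$ form a dense $G_\delta$ in $K$.*

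**(c)** *The set*
$$A=\{(f,x)\in M_\infty\times K:\ \liminf f_n(x)<\limsup f_n(x)\}$$
*is a comeager $G_{\delta\sigma}$ in $M_\infty\times K$. For all $f$ in a comeager subset of $M_\infty$, the set $A_f$ is comeager in $K$.*

## 2. Earlier work and what is new

Spurný and Zelený [SZ] proved typical divergence for bounded martingales on the Cantor set. Kalenda and Spurný [KS] proved the theorem above for finite partitions, except for the assertion that $B_1\cap M_1^s$ is $G_\delta$, and noted that their proofs adapt to countable partitions. Part (a) is their Theorems 4.1, 4.2 and 4.5, part (b) contains their Theorem 4.3, and part (c) is their Theorem 4.6.

For the dyadic filtration with the fair-coin measure, Lecomte and Zelený [LZ] showed that the divergence sets of bounded martingales are exactly the null $G_{\delta\sigma}$ sets. In the same setting, Hejný [H] recently obtained porosity refinements in the spaces $M_p$. I know of no proof of the full statement other than that of [KS].

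The main contribution here is a simpler proof. The authors of [KS] build divergent martingales by infinite recursions, with separate constructions for different spaces. We prescribe only one value on one cell and let Baire's theorem do the iteration.

| Part | In [KS] | Here |
|---|---|---|
| (a) | Six construction lemmas (5.3–5.8) | An extension formula and one pigeonhole estimate |
| (b) | A Banach–Mazur game and a stopping argument (Proposition 5.9) | The same formula and the identity (3) |
| (c) | A case analysis with oscillation estimates | A translation argument from (a) |

Identity (3) also answers Question 4.4 of [KS], where it is noted that a positive answer would simplify the proof. Section 6 records two further strengthenings.

The outer scheme of $G_\delta$ sets, density and sections is that of [KS]. The idea of concentrating mass on shrinking cells also appears there, in recursive form. Part (b) is in the spirit of classical results on the category of sets of measures; see [DF]. The proof of (c) adapts the usual proof of Pettis's theorem [Ke, 9.9].

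## 3. Standard facts

We use Baire's theorem and the following two textbook results.

- **Doob's theorem** [F, 275G]: an $L^1$-bounded martingale converges almost surely to a finite limit $f_\infty$.
- **The Baire property of Borel sets** [Ke, 8.22]: if a Borel set $Z$ is not meager, then $U\setminus Z$ is meager for some nonempty open set $U$.

We also need three elementary observations. Here $X$ is any of the spaces in the theorem.

**(F1)** *Every cell $D$ contains a point $z$ with $P(\{z\})=0$, and the number of level-$n$ cells in $D$ tends to infinity.*

Indeed, $D$ is uncountable by Baire's theorem, while $P$ has only countably many point masses. Any $k$ distinct points of $D$ lie in $k$ distinct level-$n$ cells inside $D$ once $n$ is large.

**(F2)** *The map $(f,x)\mapsto f_n(x)$ is continuous on $X\times K$.*

Indeed, for $D\in\mathcal D_n$ it equals $P(D)^{-1}\int_Df_n\,dP$ on the open set $X\times D$.

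**(F3)** (Kuratowski–Ulam) *If $A\subset X\times K$ is comeager, then $A_f$ is comeager for all $f$ in a dense $G_\delta$ subset of $X$.*

Indeed, let $A\supset\bigcap_jU_j$ with each $U_j$ open and dense. For each $j$ and each cell $D$, the projection of $U_j\cap(X\times D)$ to $X$ is open and dense. If $f$ lies in all these countably many projections, then every $(U_j)_f$ is open and dense.

## 4. Two lemmas

**Lemma 1.** *Let $Y$ be $M_p$ with $1\le p\le\infty$, or let $Y$ be $M_1^u$ or $M_1^s$ and $p=1$. For every $n$ and every $h\in L^p(\Sigma_n)$ there is $u\in Y$ with $u_n=h$ and $\|u\|_p=\|h\|_p$.*

*Proof.* Put $u_m=\mathbb E_mh$ for $m\le n$. If $Y\ne M_1^s$, put $u_m=h$ for $m>n$, and we are done.

If $Y=M_1^s$, use (F1) to choose a point $z_D$ of measure zero in each $D\in\mathcal D_n$. For $m\ge n$, let $D^m$ be the level-$m$ cell containing $z_D$, and put
$$u_m=\sum_{D\in\mathcal D_n}\Big(\int_Dh\,dP\Big)\frac{\mathbf 1_{D^m}}{P(D^m)}.$$
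For $m=n$ this equals $h$. Each summand is a martingale in $m$, and the summands have disjoint supports. So $u$ is a martingale, and $\|u_m\|_1=\|h\|_1$ for $m\ge n$. Finally, $u_m(x)=0$ for large $m$ unless $x$ is one of the points $z_D$, which form a null set. ∎

**Lemma 2.** *Let $X$ and $s$ be as in (a). Fix a cell $D$, an integer $N$ and a number $c\in(-s,s)$. The set of $g\in X$ such that $g_n(x)=c$ for some $n\ge N$ and some $x\in D$ is dense in $X$.*

*Proof.* Let $f\in M_p$ and $\varepsilon>0$. Put $q=p$ if $p<\infty$, and $q=1$ if $p=\infty$. For every $n$,
$$\sum_{C\in\mathcal D_n,\ C\subset D}\ \int_C|c-f_n|^q\,dP\ \le\ (|c|+\|f\|_p)^q .$$
The right side does not depend on $n$, while the number of terms tends to infinity by (F1). So for some $n\ge N$, one term is less than $\varepsilon^q$. For the corresponding cell $C\subset D$, the $\Sigma_n$-measurable function $h=(c-f_n)\mathbf 1_C$ satisfies
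$$\|h\|_q<\varepsilon,\qquad f_n+h=c\ \text{ on }C.\tag{2}$$

*Case 1: $X$ is one of the Banach spaces.* Given $f\in X$ and $\varepsilon>0$, take $h$ as in (2) and extend it to $u\in X$ by Lemma 1. Then $g=f+u$ satisfies $\|g-f\|_p<\varepsilon$ and $g_n=c$ on $C$.

*Case 2: $X=B_p$ with $p<\infty$.* The martingales $f$ with $\|f\|_p<1$ are dense in $B_p$, by scaling. Apply Case 1 in $M_p$ to such an $f$. The approximants lie in $B_p$ once $\varepsilon<1-\|f\|_p$, and norm convergence implies convergence in $B_p$.

*Case 3: $X=B_\infty$.* Fix a neighbourhood (1) of $f\in B_\infty$. Increasing $N$ and shrinking $D$, we may assume that $N\ge m$ and that $D$ lies in a single cell of level $m$. Take $h$ as in (2) with $\varepsilon=\delta P(D)$. Since $|f_n+h|\le1$, Lemma 1 gives $g\in B_\infty$ with $g_n=f_n+h$. Then $g_n=c$ on $C$. As $h$ vanishes outside $D$,
$$\|g_m-f_m\|_\infty=\|\mathbb E_mh\|_\infty\le\|h\|_1/P(D)<\delta.\qquad∎$$

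## 5. Proof of the theorem

**(a)** For rational $r\in(-s,s)$ and $N\in\mathbb N$, consider the two sets
$$\{(f,x):f_n(x)>r\text{ for some }n\ge N\},\qquad\{(f,x):f_n(x)<r\text{ for some }n\ge N\}.$$
They are open by (F2). They are dense by Lemma 2, applied with $c\in(r,s)$ and $c\in(-s,r)$ respectively. The intersection of all these sets is $G$; for $X=B_\infty$, recall that $|f_n|\le1$ everywhere. By Baire's theorem, $G$ is a dense $G_\delta$. Its sections are $G_\delta$, so (F3) gives the second assertion.

**(b)** The functions $\varphi_n(f)=\int\min(|f_n|,1)\,dP$ are continuous on $B_1$. By Doob's theorem and bounded convergence, $\varphi_n(f)\to\int\min(|f_\infty|,1)\,dP$. This limit is zero exactly when $f\in M_1^s$. Since the limit always exists, it is zero exactly when $\liminf\varphi_n(f)=0$. Therefore
$$B_1\cap M_1^s=\bigcap_{k}\ \bigcup_{n\ge k}\{f\in B_1:\varphi_n(f)<1/k\},\tag{3}$$
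which is a $G_\delta$ set. It is dense, because for any $f\in B_1$ and any $m$, Lemma 1 gives $u\in B_1\cap M_1^s$ with $u_m=f_m$. Intersecting it with the dense $G_\delta$ subset of $B_1$ from (a) proves the second assertion.

**(c)** By (F2), the set
$$A=\bigcup_k\ \bigcap_N\ \bigcup_{m,n\ge N}\{(f,x):|f_m(x)-f_n(x)|>1/k\}$$
is $G_{\delta\sigma}$. Its complement $Z$ consists of the pairs $(f,x)$ for which $f_n(x)$ converges. Suppose that $Z$ is not meager. Then $U\setminus Z$ is meager for some nonempty open $U\subset M_\infty\times K$.

By (a) for $B_\infty$, some bounded martingale $g$ diverges at every point of a comeager set $H\subset K$. For each $t$, the map $T(f,x)=(f+tg,x)$ is a homeomorphism of $M_\infty\times K$. Choose $t>0$ so small that the open set $V=U\cap T^{-1}(U)$ is nonempty.

Each of the sets $Z$, $T^{-1}(Z)$ and $M_\infty\times H$ contains all but a meager part of $V$. By Baire's theorem they have a common point $(f,x)$. Then both $f_n(x)$ and $f_n(x)+tg_n(x)$ converge. Hence $g_n(x)$ converges, contradicting $x\in H$.

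So $A$ is comeager, and (F3) gives the second assertion. ∎

## 6. Two by-products

Neither remark is needed for the theorem.

**Every admissible value is a cluster point.** In the setting of (a), Lemma 2 shows that the open set
$$\{(f,x):f_n(x)\in J\text{ for some }n\ge N\}$$
is dense for every nonempty open interval $J\subset(-s,s)$. Intersect over all $N$ and all such $J$ with rational endpoints. For a dense $G_\delta$ set of pairs $(f,x)$, the cluster set of $(f_n(x))$ is therefore all of $[-s,s]$.

**The exceptional martingales form a σ-porous set.** Let $X$ be one of the Banach spaces in (a). For $k\in\mathbb N$ and a cell $D$, put
$$F_{k,D}=\{f\in X:\ f_n\le k\text{ on }D\text{ for all }n\}.$$
If $f$ lies in none of the countably many sets $\pm F_{k,D}$, then the sets $\{x:\sup_nf_n(x)>k\}$ and $\{x:\inf_nf_n(x)<-k\}$ are all open and dense. So $G_f$ is a dense $G_\delta$.

Every open ball $B(f,3r)$ in $X$ contains a ball of radius $r$ that misses $F_{k,D}$. Indeed, Lemma 2 gives $g\in B(f,r)$ with $g_n=k+1$ on a level-$n$ cell $C\subset D$. Lemma 1 gives $u\in X$ with $\|u\|_p=1$ and $u_n=P(C)^{-1/p}\mathbf 1_C$. Every $v\in X$ satisfies $|v_n|\le P(C)^{-1/p}\|v\|_p$ on $C$. Hence the ball $B(g+ru,r)\subset B(f,3r)$ misses $F_{k,D}$.

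Thus $G_f$ is a dense $G_\delta$ for all $f$ outside a σ-porous set. This extends Hejný's theorem [H] that, for the dyadic filtration and $1\le p<\infty$, every $f\in M_p$ outside a σ-porous set has infinite oscillation on a comeager set.
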